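\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ida}{\mathfrak{a}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\dv}{div}

\title{The values of the $J$-invariant of quadratic forms}
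\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vishik showed in \cite{Vi05} that Steenrod operations restrict the values of
the $J$-invariant of a quadratic form, and asked whether there are any other
restrictions. We prove that there are none, in all dimensions and in every
characteristic different from $2$. More precisely, each subset of
$\{1,\ldots,n\}$ allowed by the Steenrod operations is the $J$-invariant of an
explicit diagonal form, and it already occurs over a field of transcendence
degree $\lfloor\log_2n\rfloor+2$ over an algebraically closed field.
\end{abstract}

\section{Chow rings of orthogonal Grassmannians}

\begin{ntt}\label{ntt:J}
We fix an algebraically closed field $k$ of characteristic different from $2$.
All fields contain $k$, all quadratic forms are non-degenerate, and $\Ch$ is the
Chow ring modulo $2$. A bar over a variety or a vector space means extension of
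scalars to an algebraic closure. A class in $\Ch(\overline X)$ is
{\it rational} if it comes from $\Ch(X)$.

For a quadratic space $V$ of dimension $2n+2$ let $X(V)$ be the variety of its
Lagrangians, that is, of totally isotropic subspaces of dimension $n+1$, and let
$\LL$ be the tautological bundle. If the discriminant is trivial, $X(V)$ has two
isomorphic components, and we write $X^+$ for one of them. We recall the
following from \cite{Vi05} and \cite[\S\S85--88]{EKM08}.

The group $\CH(\overline X{}^+)$ is torsion free, and there are classes
$z_1,\ldots,z_n$ with $2z_i=c_i(\LL^\vee)$. The class $z_i$ is the image of an
$(n-i)$-dimensional linear subspace of the projective quadric under the incidence
correspondence $\PP(\LL)$. The square-free monomials in the $z_i$ form a basis of
$\Ch(\overline X{}^+)$. The {\it $J$-invariant} of a form $q$ of dimension $2n+2$
with trivial discriminant is
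$$
J(q)=\{i\in\{1,\ldots,n\}\mid z_i\in\Ch^i(\overline X{}^+)\text{ is rational}\}.
$$
Every form $q'$ of dimension $2n+1$ is a subform of such a $q$. Its maximal
orthogonal Grassmannian is isomorphic to $X^+$, and $J(q')=J(q)$. This is the
convention of \cite[Definition~5.11]{Vi05}, except that we omit the index $0$,
which records the discriminant. The book \cite{EKM08} uses the complementary set.
\end{ntt}

\begin{ntt}[Admissible sets]
We call $J\subset\{1,\ldots,n\}$ {\it admissible} if
$$
m\in J,\quad \binom mj\text{ is odd},\quad m+j\le n
\qquad\Longrightarrow\qquad m+j\in J.
$$
By \cite[Proposition~5.12]{Vi05} the set $J(q)$ is admissible, and
\cite[Question~5.13]{Vi05} asks whether every admissible set occurs. Forms of
small dimension are treated in \cite{Vi05} and \cite{QSZ12}. The $J$-invariant of
forms in $I^s$ of dimension less than $2^{s+1}$ is computed in characteristic $0$
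in \cite{LSZ26}, which extends results of Harvey and Karpenko. The restrictions
obtained from Morava $K$-theory in \cite[A3]{GLPS24} follow from admissibility.

We answer the question in Theorem~\ref{thm:main}. Our forms are generic twists of
quadratic spaces with an action of an elementary abelian $2$-group, and we
describe equivariant cycles by polynomials. New cycles are obtained from old ones
by the multiplicative norm, which doubles the codimension, and by divided
differences, which lower it by one. The main point is Theorem~\ref{thm:dem}, which
provides the second operation over pseudo algebraically closed fields. For an
earlier use of power operations to descend cycles see \cite{Vi07}.
\end{ntt}

\begin{ntt}
Let $M$ be a finite-dimensional $\ff_2$-vector space and $A=\Hom(M,\mu_2)$ the
group with character group $M$. Then $\Ch(BA)$ is the symmetric algebra $S(M)$.
Let $E$ be the standard representation of $\GL_l$, with basis $e_1,\ldots,e_l$,
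and let $T$ be the diagonal torus, with weights $t_1,\ldots,t_l$ on $E$.

We use the equivariant Chow rings of \cite{EG98}. For smooth varieties they depend
only on the quotient stack and admit pull-backs along all morphisms of such stacks
\cite[Proposition~19]{EG98}. If $A\times T$ acts trivially on a smooth variety
$Y$, then $\Ch_{A\times T}(Y)=\Ch(Y)\otimes S(M)[t_1,\ldots,t_l]$. Hence an
$A\times T$-equivariant class on any smooth variety has a {\it value} in
$S(M)[t_1,\ldots,t_l]$ at each fixed geometric point, and this value depends only
on the connected component of the fixed locus. In particular, Galois conjugate
points give the same value.
\end{ntt}

\begin{ntt}[Rational polynomials]\label{ntt:rep}
An {\it $A$-space} over a smooth connected variety $B$, or over a field, is an
orthogonal sum $V=\bigoplus_{\eta\in M}V_\eta$ of quadratic bundles of even rank,
where $A$ acts on $V_\eta$ by the character $\eta$. Write $\HH(E)=E\oplus E^\vee$
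for the hyperbolic space and set
$$
X_l(V)=X(V\perp\HH(E)).
$$
The group $A\times\GL_l$ acts on this variety. For $I\subset\{1,\ldots,l\}$ let
$E_I\subset\HH(E)$ be spanned by the $e_j$ with $j\notin I$ and the $e_j^\vee$ with
$j\in I$. If $L$ is an $A$-stable Lagrangian in a geometric fibre of $V$, then
$L\oplus E_I$ is fixed by $A\times T$. We denote the value of a class $Z$ at this
point by $Z(L,I)$.

Let $f\in S(M)[t]$ be homogeneous of degree $m$, where $\deg t=1$. We say that
$Z\in\Ch^m_{A\times\GL_l}(X_l(V))$ {\it represents} $f$ if
\begin{equation}\label{eq:rep}
Z(L,I)=Z(L,\emptyset)+\sum_{j\in I}f(t_j)\qquad\text{for all $L$ and $I$.}
\end{equation}
The $A$-stable Lagrangians form the fibre product of the $X(V_\eta)$, which is
smooth and proper over $B$. So it suffices to check \eqref{eq:rep} over one
geometric point of $B$. We say that $f$ is {\it rational for} $V$ if it is
represented on $X_l(V)$ for every $l$.
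\end{ntt}

A linear map $\varphi\colon M\to M'$ induces a homomorphism $A'\to A$ and a map
$S(M)[t]\to S(M')[t]$, again denoted by $\varphi$.

\begin{lem}\label{lem:pull}
Let $V$ be an $A$-space over a field and $\Lambda$ a representation of $A'$ of
dimension $l_0$. If $Z$ represents $f$ on $X_{l_0+l}(V)$, then its restriction
along $A'\times\GL_l\to A\times\GL_{l_0+l}$ represents $\varphi(f)$ on
$X_l(V\perp\HH(\Lambda))$.

In particular, if $f$ is rational for $V$, then $\varphi(f)$ is rational for the
$A'$-space $V$. Moreover, rationality for $V$ depends only on the Witt classes of
the $V_\eta$.
\end{lem}
\begin{proof}
We may assume that $A'$ acts diagonally on $\Lambda$. Consider the Lagrangians
$L\oplus E_{I_0}$ of $\overline V\perp\HH(\overline\Lambda)$, where $L$ is
$A$-stable and $I_0\subset\{1,\ldots,l_0\}$. For them the required identity
follows from \eqref{eq:rep} by substitution.

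These Lagrangians meet every component of the variety of $A'$-stable Lagrangians.
Indeed, a component is given by the choice of one of the two families of
Lagrangians in each non-zero $A'$-weight space. Such a weight space has as a
summand a non-zero $V_\eta$ or a coordinate plane of $\HH(\Lambda)$, and we can
change the family in that summand. This proves the first claim.

For the other claims note that restriction along the embedding
$X_l(V)\to X_l(V\perp\HH(\Lambda))$ given by adding $\Lambda$ also preserves
\eqref{eq:rep}.
\end{proof}

For a subset $\Sigma\subset M$ put $e_\Sigma=\prod_{\eta\in\Sigma}(t+\eta)$.

\begin{lem}\label{lem:supp}
Suppose that $\dim V_\eta=2$ for $\eta\in\Sigma$ and $V_\eta=0$ otherwise. Then
$e_\Sigma g$ is rational for $V$ for every homogeneous $g\in S(M)[t]$.
\end{lem}
\begin{proof}
We may assume that $l\ge1$. Let $Q$ be the projective quadric of $V\perp\HH(E)$
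and $h$ its equivariant hyperplane class. Let $Z_g$ be the image of
$g(h)\cdot[\PP(E)]$ under the incidence correspondence. Then $Z_g(L,I)$ is the
integral of $g(h)\cdot[\PP(E)]$ over $\PP(L\oplus E_I)$.

The weights of $L\oplus E_I$ are distinct modulo $2$, so we can compute the
integral by localization. Only the fixed points $[e_j]$ with $j\notin I$ lie on
$\PP(E)$. At such a point the Euler classes of the normal space to $\PP(E)$ in $Q$
and of the tangent space to $\PP(L\oplus E_I)$ are
$$
e_\Sigma(t_j)^2\prod_{i\ne j}(t_i+t_j)\qquad\text{and}\qquad
e_\Sigma(t_j)\prod_{i\ne j}(t_i+t_j).
$$
Thus $Z_g(L,I)=\sum_{j\notin I}e_\Sigma(t_j)g(t_j)$, which gives \eqref{eq:rep}.
\end{proof}

\begin{ntt}[Generic twist]\label{ntt:twist}
Let $V$ be an $A$-space of dimension $2n+2$ with trivial discriminant over a field
$F$. Identify $M$ with $\ff_2^r$, and for $\eta=(\eta_0,\ldots,\eta_{r-1})$ with
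$\eta_p\in\{0,1\}$ write $u^\eta=\prod u_p^{\eta_p}$. The form
$$
q_V=\bigoplus_{\eta\in M}u^\eta V_\eta\qquad\text{over }F(u_0,\ldots,u_{r-1})
$$
has trivial discriminant. The variety $X(q_V)$ is the generic fibre of
$(X(V)\times\mathbb G_m^r)/A\to\mathbb G_m^r/A$. By homotopy invariance and
localization, the pull-back $\Ch_A(X(V))\to\Ch(X(q_V))$ is surjective. Over an
algebraic closure it is the map which forgets the action. Since $A$ acts through
$\SO(V)$, it preserves the components $X^+$ of $X(V)$. Therefore $i\in J(q_V)$ if
and only if $z_i$ lies in the image of $\Ch_A(X^+)\to\Ch(\overline X{}^+)$.
\end{ntt}

In the next two lemmas $V$ is as in \ref{ntt:twist}.

\begin{lem}\label{lem:monic}
Let $1\le m\le n$ and $l>m$. If a homogeneous polynomial $f=t^m+\ldots$ is
represented on $X_l(V)$, then $m\in J(q_V)$.
\end{lem}
\begin{proof}
Let $Z$ represent $f$, and fix an $A$-stable Lagrangian $L\subset\overline V$.
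Adding $L$ and adding $E$ define embeddings
$$
X(\HH(\overline E))\longrightarrow X_l(\overline V)\longleftarrow X(\overline V).
$$
We consider the components containing $E$, $L\oplus E$ and $L$ respectively. By
\ref{ntt:J} both pull-backs send $z_i$ to $z_i$ for $i\le m$, and the first one is
injective on $\Ch^m$.

The variety $X(\HH(\overline E))$ has $T$-stable Bruhat cells, and its tangent
weights $t_i+t_j$ are non-zero modulo $2$. So an $A\times T$-equivariant class on
it is determined by its values at the fixed points. Hence the restriction of $Z$
differs from the class $Z_f$ of Lemma~\ref{lem:supp} (for the zero space) by an
element of $S(M)[t_1,\ldots,t_l]$ of degree $m>0$. When we forget the action,
this element vanishes and $Z_f$ becomes $z_m$. Thus $Z$ becomes $z_m$ on the chosen
component of $X_l(\overline V)$. It remains to restrict $Z$ along the second
embedding, which is $A$-equivariant and defined over $F$.
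\end{proof}

\begin{lem}\label{lem:bound}
Suppose that $\dim V_\eta\le2$ for all $\eta$, and let $O$ be the Galois orbit of
an $A$-stable Lagrangian of $\overline V$. Then $|O|\le2^{\,n-|J(q_V)|}$.
\end{lem}
\begin{proof}
Let $X^+$ be the component containing $O$, and let $R$ be the image of
$\Ch_A(X^+)$ in $P=\Ch_A(\overline X{}^+)$. This is a graded $S(M)$-subalgebra.
Since $A$ acts through a maximal torus of $\SO(\overline V)$, the Bruhat
decomposition gives $P\otimes_{S(M)}\ff_2=\Ch(\overline X{}^+)$. By
\ref{ntt:twist} the space $P\otimes_R\ff_2$ is spanned by the square-free monomials
in the $z_i$ with $i\notin J(q_V)$. By the graded Nakayama lemma the $R$-module $P$
has $2^{\,n-|J(q_V)|}$ generators.

Evaluate the elements of $P$ on $O$. Those of $R$ give constant functions, so the
image of $P$ in $S(M)^O$ has $2^{\,n-|J(q_V)|}$ generators over $S(M)$. On the other
hand, the class of a point of $O$ vanishes at the other points, and its value at
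the point itself is a product of weights $\eta+\eta'$ with $\eta\ne\eta'$. So the
image has rank $|O|$.
\end{proof}

\section{Codes and norms}

\begin{ntt}
A field $F$ is {\it pseudo algebraically closed} (PAC) if every geometrically
integral $F$-variety has a rational point. We use the following facts from
\cite[Chapters~11 and~13]{FJ08}. The rational points of such a variety are dense,
algebraic extensions of $F$ are PAC, and the absolute Galois group of $F$ has
cohomological dimension at most $1$. Every field $K$ has a regular PAC extension.
Passing to its perfect closure, we get a perfect PAC field in which $K$ is
separably closed.
\end{ntt}

\begin{ntt}[Definition of $R(C)$]
A {\it code} is a subspace $C$ of the group algebra $\ff_2[M]$. We write its
elements as $c=\sum c_\eta[\eta]$. A linear map $\varphi\colon M\to M'$ acts on
group algebras by $[\eta]\mapsto[\varphi(\eta)]$.

Consider the $A$-space in which every $V_\eta$ is a hyperbolic plane. Let $c\in C$
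act on it by exchanging the two vectors of a hyperbolic basis in those $V_\eta$ for
which $c_\eta=1$. Twisting by a torsor $\delta\in H^1(B,C)$ we get an $A$-space
$V_\delta$ over $B$. Let $\delta_\eta\in H^1(B,\ff_2)$ be the coordinates of
$\delta$. Over a field they are square classes, and the summand of $V_\delta$ of
weight $\eta$ is $\pf{\delta_\eta}=\langle1,\delta_\eta\rangle$. We write all
cohomology groups additively.

Let $R(C)\subset S(M)[t]$ be spanned by the homogeneous polynomials which are
rational for $V_\delta$ for every perfect PAC field $F$ and every
$\delta\in H^1(F,C)$. Condition \eqref{eq:rep} is $S(M)$-linear. So $R(C)$ is a
graded $S(M)$-submodule, and all its homogeneous elements have this property. If
$C'\subset C$, then $R(C)\subset R(C')$.
\end{ntt}

For a non-zero $\chi\in M$ define the ring homomorphism
$$
\Nm_\chi\colon S(M/\chi)[t]\to S(M)[t],\qquad
y\bmod\chi\mapsto y(y+\chi),\quad t\mapsto t(t+\chi).
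$$

\begin{lem}\label{lem:rules}
Let $C\subset\ff_2[M]$ be a code.
\begin{enumerate}
\item If $C$ lies in the span of the $[\eta]$ with $\eta\in\Sigma$, then $R(C)$
contains all multiples of $e_\Sigma$.
\item For any linear map $\varphi\colon M\to M'$ we have
$\varphi(R(C))\subset R(\varphi C)$.
\item If $C'$ is the image of $C$ in $\ff_2[M/\chi]$, then
$\Nm_\chi(R(C'))\subset R(C)$.
\end{enumerate}
\end{lem}
\begin{proof}
1. The planes of weight outside $\Sigma$ are hyperbolic. Apply
Lemmas~\ref{lem:pull} and~\ref{lem:supp}.

2. For a PAC field $F$ we have $I^2F=0$, so the Witt class of an even-dimensional
form is determined by its discriminant. Hence the $A'$-spaces $V_\delta$ and
$V_{\varphi\delta}$ have Witt equivalent weight spaces. The map
$H^1(F,C)\to H^1(F,\varphi C)$ is surjective, and Lemma~\ref{lem:pull} applies.

3. We use the multiplicative transfer of Fulton and MacPherson \cite{FM87}, see
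also \cite[Chapter~8]{To14}. For an \'etale double cover $p\colon Y'\to Y$ of smooth
varieties with involution $\sigma$ it is a map $\Nm\colon\CH^m(Y')\to\CH^{2m}(Y)$.
It commutes with base change, is multiplicative, and satisfies
$$
\Nm(a+b)=\Nm(a)+\Nm(b)+p_*(a\cdot\sigma b),\qquad
\Nm(c_1(\ell))=c_2(p_*\ell)
$$
for a line bundle $\ell$. It extends to equivariant Chow groups through the
varieties which define them.

Let $A_0=\ker\chi$, and consider first the cover $B(A_0\times T)\to B(A\times T)$.
Here $p^*$ is surjective and $p_*p^*=2$, so $p_*$ is zero modulo $2$. Therefore
$\Nm$ induces a ring homomorphism modulo $2$. It sends the restriction of a
character $y$ to $y(y+\chi)$.

Now let $f\in R(C')$ be homogeneous and $\delta\in H^1(F,C)$. As in part~2, $f$ is
rational for the $A_0$-space $V_\delta$. Take
$Z\in\CH_{A_0\times\GL_l}(X_l(V_\delta))$ whose reduction represents $f$, and let
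$Z'\in\Ch_{A\times\GL_l}(X_l(V_\delta))$ be the reduction of $\Nm(Z)$. By base
change $Z'(L,I)=\Nm(Z(L,I))$ for an $A$-stable $L$. Applying the above ring
homomorphism to \eqref{eq:rep}, we see that $Z'$ represents $\Nm_\chi(f)$.
\end{proof}

\section{Curves and divided differences}

\begin{lem}\label{lem:curve}
Fix $l$ and finitely many homogeneous elements of $R(C)$. There are a smooth
projective connected curve $D$ over $k$ and a connected \'etale $C$-torsor
$\xi\in H^1(D,C)$ such that these elements are represented on $X_l(V_\xi)$.
\end{lem}
\begin{proof}
Take a connected \'etale $C$-torsor $\xi_0$ over a smooth projective curve $D_0$ of
sufficiently large genus. Embed $k(D_0)$ in a perfect PAC field in which it is
separably closed. The required classes exist over this field, hence over a finitely
generated subfield containing $k(D_0)$. So they exist over a smooth connected
$k$-variety $B$ with a morphism $B\to D_0$ such that the pull-back of $\xi_0$ is
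connected.

By Bertini's theorem \cite[Th\'eor\`eme~6.3]{Jo83} there is an irreducible curve in
$B$ over which this torsor stays irreducible. Let $D$ be its smooth projective
model. The map to $D_0$ extends to $D$, and we let $\xi$ be the pull-back of
$\xi_0$. Our classes pull back to a dense open subset of $D$, and they extend over
$D$ by the localization sequence. Condition \eqref{eq:rep} is preserved at each
step, since it can be checked over one geometric point.
\end{proof}

In the next two lemmas $Y$ is a smooth projective geometrically connected curve
over a perfect PAC field $F$, and $K=F(Y)$. Both lemmas rest on the vanishing of
$H^1(F,\Jac Y)$. The first is a form of Efrat's Hasse principle \cite{Ef01}, and the
second is a case of unramified class field theory. General descent results for
one-dimensional cycles over such fields, which we do not need, are due to Koll\'ar
and Tian \cite{KT23}.

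\begin{lem}\label{lem:hasse}
A form in $I^2K$ whose Clifford invariant has trivial residues at all closed points
of $Y$ is hyperbolic.
\end{lem}
\begin{proof}
The groups $\Br(F)$, $H^1(F,\Pic\overline Y)$ and $\Br(\overline Y)$ vanish, so
$\Br(Y)=0$ by the Hochschild--Serre spectral sequence. Thus the Clifford invariant
is trivial, and the form lies in $I^3K$ by Merkurjev's theorem. Finally, $I^3K=0$
because $K$ has cohomological $2$-dimension at most $2$.
\end{proof}

\begin{lem}\label{lem:div}
Let $C$ and $C_0$ be finite $\ff_2$-vector spaces, let $\delta\in H^1(F,C)$, and let
$\theta\in H^1(Y,C_0)$ be the class of a geometrically connected cover $U\to Y$. Let
$P_1,\ldots,P_{2s}\in Y(F)$ satisfy $\sum\theta(P_i)=0$. Then there is
$h\in K^\times$ with
$$
\dv h\equiv P_1+\ldots+P_{2s}+\Delta\pmod 2,
$$
where $\delta$ and $\theta$ are trivial over the residue field of every point of
$\Delta$.
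\end{lem}
\begin{proof}
The $2$-torsion of the Jacobian of a curve is the maximal elementary abelian
$2$-quotient of its geometric fundamental group. So $\theta$ gives an exact sequence
of Galois modules
$$
(\Jac U)[2]\longrightarrow(\Jac Y)[2]\stackrel{\gamma}{\longrightarrow}C_0
\longrightarrow0,
$$
where the first map is the push-forward. Let $F'/F$ be a finite extension which
splits $\delta$. Since $F$ has cohomological dimension at most $1$, the functor
$H^1(F,-)$ is right exact on finite modules and corestrictions are surjective.
Using the Kummer isomorphisms over the PAC fields $F$ and $F'$, we get an exact
sequence
$$
\Pic^0(U_{F'})/2\longrightarrow\Pic^0(Y)/2\stackrel{\gamma}{\longrightarrow}
H^1(F,C_0).
$$

Pull back the isogeny $2\colon\Jac Y\to\Jac Y$ along $P\mapsto P-P_1$ and push the
resulting torsor out along $\gamma$. We obtain a torsor which is geometrically
isomorphic to $\theta$ and trivial at $P_1$. Hence
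$\gamma(P-P_1)=\theta(P)-\theta(P_1)$ for $P\in Y(F)$. It follows that
$\sum(P_i-P_1)$ is killed by $\gamma$. So there is $h$ such that
$\dv h-\sum P_i$ is congruent modulo $2$ to the push-forward of a divisor on
$U_{F'}$.

If a point $P$ occurs in this push-forward with odd coefficient, then $\delta$ and
$\theta(P)$ are split by an extension of $F(P)$ of odd degree. Hence they are trivial
over $F(P)$.
\end{proof}

\begin{ntt}
A {\it transvection} of $M$ with center $\chi\ne0$ is a map
$\rho(y)=y+\lambda(y)\chi$, where $\lambda$ is a linear form with $\lambda(\chi)=0$.
It acts on $S(M)[t]$ and fixes $t$. The corresponding {\it divided difference} is
$$
\partial_\rho(f)=\frac{f+\rho(f)}{\chi}.
$$
It lowers the degree by one and is linear over the $\rho$-invariant polynomials.
These operators go back to \cite{De73}. For reflection groups in positive
characteristic they were studied in \cite{KP85}.
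\end{ntt}

\begin{thm}\label{thm:dem}
Let $\rho$ be a transvection with center $\chi$, and let $\pi\colon M\to M$ be a
projector with kernel $\{0,\chi\}$. If a code $C$ is stable under $\rho$ and $\pi$,
then $R(C)$ is stable under $\partial_\rho$.
\end{thm}
\begin{proof}
Let $f\in R(C)$ be homogeneous. Fix a perfect PAC field $F$, a class
$\delta\in H^1(F,C)$ and an integer $l$. We have to represent $\partial_\rho(f)$ on
$X_l(V_\delta)$. If $\delta=0$, every homogeneous polynomial is rational by
Lemmas~\ref{lem:pull} and~\ref{lem:supp}. So we assume that $\delta\ne0$. We will
construct a curve with an action of $A$ and a class on its product with
$X_l(V_\delta)$ which represents $f$ at one fixed point and $\rho(f)$ at another.
Then we will integrate along the curve.

\smallskip
{\it Step 1: a curve with four points.}
By Lemma~\ref{lem:curve} there are $D$, $\xi$ and a class $Z$ which represents $f$
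on $X_{l'}(V_\xi)$, where $l'=2|M|+l$. Put $M_0=\pi(M)$ and
$$
C_0=\ker(\pi\colon C\to C)=\{c\in C\mid c_\eta=c_{\eta+\chi}\text{ for all }\eta\}.
$$
Let $U\to D_F$ be the torsor with class $\xi+\delta$. It is geometrically connected.
Put $Y=U/C_0$ and $K=F(Y)$, and let $\theta\in H^1(Y,C_0)$ be the class of $U\to Y$.
The pull-back of $\xi$ to $Y$ is $\delta'=\delta+\theta$.

Since $\pi\rho=\pi=\pi^2$, the classes $\alpha=\delta+\rho\delta$ and
$\beta=\delta+\pi\delta$ belong to $H^1(F,C_0)$. For $\eta\in M_0$ put
$\varepsilon_\eta=\delta_\eta+\delta_{\eta+\chi}$. Then
\begin{equation}\label{eq:coord}
\begin{gathered}
\alpha_\eta=\lambda(\eta)\varepsilon_\eta,\qquad\beta_\eta=\delta_{\eta+\chi},\\
\delta'_{\eta+\chi}=\beta_\eta+\theta_\eta,\qquad
\delta'_\eta+\delta'_{\eta+\chi}=\varepsilon_\eta.
\end{gathered}
\end{equation}
Every twist of $U\to Y$ by a class in $H^1(F,C_0)$ has infinitely many $F$-points. So
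there are distinct points $P_1,P_2,P_3,P_4\in Y(F)$ at which $\theta$ takes the values
$0$, $\alpha$, $\beta$, $\alpha+\beta$ respectively.

\smallskip
{\it Step 2: three functions.}
Apply Lemma~\ref{lem:div} twice with the trivial cover $Y\to Y$ and once with
$\theta$. We find $x,w,g\in K^\times$ such that, modulo $2$,
\begin{align*}
\dv x&\equiv P_1+P_2+\Delta_x,\\
\dv w&\equiv P_2+P_4+\Delta_w,\\
\dv g&\equiv P_1+P_2+P_3+P_4+\Delta_g.
\end{align*}
Here $\delta$ is trivial at all points of $\Delta_x$, $\Delta_w$ and $\Delta_g$, and
$\theta$ is trivial at all points of $\Delta_g$. As $\delta\ne0$, these points have
even degree. In particular, they are different from the $P_i$.

We claim that for every $\eta\in M_0$ there is an isometry over $K$
\begin{equation}\label{eq:iso}
\pf{\delta_\eta}\perp x\pf{\delta_{\eta+\chi}}\;\simeq\;
w^{\lambda(\eta)}\bigl(\pf{\delta'_\eta}\perp g\pf{\delta'_{\eta+\chi}}\bigr).
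\end{equation}
Both sides have discriminant $\varepsilon_\eta$. Since $-1$ is a square, the Clifford
invariant of their difference is
$$
(\delta_\eta,\delta_{\eta+\chi})+(\delta'_\eta,\delta'_{\eta+\chi})
+(x,\delta_{\eta+\chi})+(g,\delta'_{\eta+\chi})+\lambda(\eta)(w,\varepsilon_\eta).
$$
The first two symbols are unramified on $Y$. By \eqref{eq:coord} the residue at a
closed point $P$ is therefore the $\eta$-th coordinate of
$$
\bigl(v_P(x)+v_P(g)\bigr)\beta+v_P(w)\alpha+v_P(g)\theta(P).
$$
At $P_1,\ldots,P_4$ this equals, respectively,
$$
0,\qquad\alpha+\alpha,\qquad\beta+\beta,\qquad\beta+\alpha+(\alpha+\beta).
$$
At the points of $\Delta_x$, $\Delta_w$ and $\Delta_g$ each term vanishes, and at all
other points the three valuations are even. So \eqref{eq:iso} follows from
Lemma~\ref{lem:hasse}.

\smallskip
{\it Step 3: an equivariant isometry.}
Let $Y'$ be the smooth projective curve with function field $K(\sqrt x)$. The group
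$A$ acts on $Y'$ over $Y$, multiplying $\sqrt x$ by the character $\chi$. The fixed
points are the ramification points. Choose an affine open subset of $Y$ which
contains all branch points and no other zeros or poles of $w$ and $g$. Let
$Y'_0\subset Y'$ be its preimage.

For $h\in\{w,g\}$ the divisor of $h$ on $Y'_0$ is even. The line bundle
$\ell(h)=\mathcal O(\frac12\dv h)$ on $Y'_0$ has a natural action of $A$ and an
invariant non-degenerate quadratic form $s\mapsto hs^2$. At a fixed point over
$P\in Y$ the group $A$ acts on its fibre by the character $v_P(h)\chi$.

An $A$-torsor is given by orthogonal line bundles indexed by a basis of $M$. Hence
the additive assignment
$$
\eta\mapsto\eta\otimes\ell(w)^{\otimes\lambda(\eta)}\quad(\eta\in M_0),\qquad
\chi\mapsto\ell(g)
$$
defines an $A$-equivariant $A$-torsor $\tau$ on $Y'_0$. At a fixed point over $P$ it
gives the homomorphism $A\to A$ dual to the map $\varphi_P\colon M\to M$ with
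$$
\varphi_P(\eta)=\eta+\lambda(\eta)v_P(w)\chi\quad(\eta\in M_0),\qquad
\varphi_P(\chi)=v_P(g)\chi.
$$
In particular,
\begin{equation}\label{eq:phi}
\varphi_{P_1}=\mathrm{id},\qquad\varphi_{P_2}=\rho.
\end{equation}

Let $V$ be the constant equivariant quadratic bundle $V_\delta$ on $Y'_0$, and let
$V'$ be the twist by $\tau$ of the pull-back of $V_\xi$. Write
$A=\ker\chi\times\langle\sigma\rangle$, where all characters in $M_0$ are trivial on
$\sigma$. By Galois descent, taking $\sigma$-invariants identifies $A$-equivariant
quadratic spaces over $K(\sqrt x)$ with $M_0$-graded quadratic spaces over $K$. For
the generic fibres of $V$ and $V'$ the summands of weight $\eta$ are the two sides of
\eqref{eq:iso}.

Thus the generic fibre of $V\perp-V'$ has an $A$-stable Lagrangian. As $Y'_0$ is a
smooth curve, it extends to an $A$-stable Lagrangian subbundle $\Lambda$, of rank
$2|M|$. Since $Y'_0$ is affine and $2$ is invertible, $\Lambda$ has an $A$-stable
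Lagrangian complement. We obtain equivariant isometries
\begin{equation}\label{eq:stable}
V\perp\HH(V')\simeq V\perp-V'\perp V'\simeq V'\perp\HH(\Lambda).
\end{equation}

\smallskip
{\it Step 4: the cycle.}
On $X_l(V_\delta)\times Y'_0$ we have the following $A\times\GL_l$-equivariant data:
an invariant map to $D$, the $A$-torsor $\tau$, the vector bundle $\Lambda\oplus E$
of rank $l'$, and a Lagrangian subbundle of $V'\perp\HH(\Lambda\oplus E)$, namely the
image of $\LL\oplus V'$ under \eqref{eq:stable}. They define a morphism of stacks
$$
\bigl[(X_l(V_\delta)\times Y'_0)/(A\times\GL_l)\bigr]\longrightarrow
\bigl[X_{l'}(V_\xi)/(A\times\GL_{l'})\bigr].
$$
Pull $Z$ back along it and extend the result to an equivariant class $Z_1$ on
$X_l(V_\delta)\times Y'$. Let $Z_2$ be the push-forward of $Z_1$ to $X_l(V_\delta)$.

Let $y$ be a fixed geometric point of $Y'$, lying over a closed point $P$ of $Y$. Then
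$y$ belongs to $Y'_0$. The morphism sends $(L\oplus E_I,y)$ to $L'\oplus E_I$, where
$L'$ is an $A$-stable Lagrangian of $V'_y\perp\HH(\Lambda_y)$ independent of $I$. The
space $V'_y$ is a geometric fibre of $V_\xi$ with the action of $A$ changed by
$\varphi_P$. By Lemma~\ref{lem:pull} the values of $Z_1$ satisfy
\begin{equation}\label{eq:val}
Z_1(L,I,y)=Z_1(L,\emptyset,y)+\sum_{j\in I}\varphi_P(f)(t_j).
\end{equation}
The tangent weight of $Y'$ at every fixed point is $\chi$, so the localization formula
reads
$$
\chi\cdot Z_2(L,I)=\sum_yZ_1(L,I,y).
$$
(One can check it directly. As a module over $S(M)[t_1,\ldots,t_l]$, the equivariant
Chow ring of $\overline Y{}'$ is generated by $1$ and the classes of orbits, and the
number of fixed points is even.)

Sum \eqref{eq:val} over all $y$. A point of $\Delta_x$ has even degree, so it
contributes an even number of equal terms $\varphi_P(f)(t_j)$. Each of $P_1$ and $P_2$
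contributes one. By \eqref{eq:phi} we get
$$
\chi\cdot\bigl(Z_2(L,I)+Z_2(L,\emptyset)\bigr)=\sum_{j\in I}(f+\rho(f))(t_j).
$$
Hence $Z_2$ represents $\partial_\rho(f)$.
\end{proof}

\section{Codes of flags}

\begin{lem}\label{lem:word}
Let $W$ be an $\ff_2$-vector space of dimension $s+1$ and $0\ne\chi\in W$. There is a
composition $\partial$ of $2^s-1$ divided differences, associated with transvections
of $W$, such that $\partial(\chi^{2^s-1})=1$.
\end{lem}
\begin{proof}
For $s=0$ take the identity. Let $s\ge1$, choose $z\in W\setminus\{0,\chi\}$, and
consider $\Nm_z\colon S(W/z)\to S(W)$. Transvections with center $z$ fix $z$ and every
element of the image of $\Nm_z$. So for each $y\notin\{0,z\}$ there is a transvection
$\rho_y$ with center $z$ such that
$$
\partial_{\rho_y}(y\cdot\Nm_z(b))=\Nm_z(b)\qquad\text{for all }b\in S(W/z).
$$

A transvection $\rho'$ of $W/z$ lifts to a transvection $\rho$ of $W$ which fixes $z$.
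If $y$ is the center of $\rho$, then $\rho\circ\Nm_z=\Nm_z\circ\rho'$ gives
$\partial_\rho(\Nm_z(b))=(y+z)\Nm_z(\partial_{\rho'}(b))$. Therefore
$$
\partial_{\rho_{y+z}}\circ\partial_\rho\circ\Nm_z=\Nm_z\circ\,\partial_{\rho'}.
$$

Put $b=(\chi\bmod z)^{2^{s-1}-1}$. Apply $\partial_{\rho_\chi}$ to $\chi\Nm_z(b)$, and
then apply the composition given by induction for $W/z$, with each operator replaced
by two as above. This defines $\partial$ of length $2^s-1$ with
$\partial(\chi\Nm_z(b))=1$. The difference $\chi^{2^s-1}-\chi\Nm_z(b)$ is $z$ times a
polynomial of degree $2^s-2$. All our transvections fix $z$, so $\partial$ kills this
difference.
\end{proof}

For a subspace $W\subset M$ let $\ida(W)$ be the ideal of $\ff_2[M]$ generated by the
elements $[0]+[w]$ with $w\in W$. It is generated by $\dim W$ elements of square zero,
so $\ida(W)^{\dim W+1}=0$.

\begin{lem}\label{lem:flag}
Let $1\le j\le a+1$ and $p=2^{j-1}-1$. Suppose we are given elements
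$y_1,\ldots,y_p\in M$, subspaces
$$
W_j\subsetneq W_{j+1}\subsetneq\ldots\subsetneq W_{a+1}\subset M
\qquad\text{with }\dim W_j\ge j-1,
$$
and a coset $\Sigma_\nu$ of $W_\nu$ for each $j\le\nu\le a$. Let $C$ be the code spanned
by the $[y_i]$, by the $[\eta]$ with $\eta\in\Sigma_j\cup\ldots\cup\Sigma_a$, and by the
ideals $\ida(W_\nu)^\nu$ with $j\le\nu\le a+1$. Then $R(C)$ contains
$$
f=\prod_{i=1}^p(t+y_i)\cdot\prod_{\nu=j}^ae_{\Sigma_\nu}.
$$
\end{lem}
\begin{proof}
We use induction on $\dim W_{a+1}$ and, for a fixed dimension, descending induction
on $j$.

Suppose that $\dim W_j=j-1$. Then $\ida(W_j)^j=0$. If $j=a+1$, the claim is
Lemma~\ref{lem:rules}(1). Otherwise add the $2^{j-1}$ elements of $\Sigma_j$ to the list
of the $y_i$ and replace $j$ by $j+1$. This changes neither $C$ nor $f$.

Suppose that $\dim W_j\ge j$. We may assume that the $y_i$ are linearly independent
modulo $W_j$. Indeed, replace $M$ by $M\oplus\ff_2^p$ and the $y_i$ by the new basis
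vectors. The retraction onto $M$ which sends these vectors to the old $y_i$ maps the new
code onto $C$ and the new polynomial to $f$, so Lemma~\ref{lem:rules}(2) applies.

Choose a subspace $W\subset W_j$ of dimension $j$ and a complement of $W$ in $M$ which
contains the $y_i$. Extend the endomorphisms of $W$ to $M$ by the identity on this
complement. They fix the $y_i$ and map each $W_\nu$ and each $\Sigma_\nu$ to itself.
Hence they preserve $C$, and the invertible ones fix $f$. By Theorem~\ref{thm:dem} the
module $R(C)$ is stable under the divided differences of all transvections of $W$.

Take a non-zero $\chi\in W$. The images of our data in $M/\chi$ satisfy the assumptions
of the lemma, and the corresponding code is the image of $C$. Let $f'$ be the
corresponding polynomial. We have $\Nm_\chi(t+\eta)=(t+\eta)(t+\eta+\chi)$, and each
$\Sigma_\nu$ is invariant under translation by $\chi$. So by induction and
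Lemma~\ref{lem:rules}(3) the module $R(C)$ contains
$$
\Nm_\chi(f')=f\cdot\prod_{i=1}^p(t+y_i+\chi)=f\chi^p+\sum_{i<p}fg_i\chi^i,
$$
where $g_i\in\ff_2[t,y_1,\ldots,y_p]$. Apply the operator $\partial$ of
Lemma~\ref{lem:word} with $s=j-1$. It commutes with multiplication by $f$ and by the
$g_i$, sends $\chi^p$ to $1$, and kills the lower powers of $\chi$ for degree reasons.
Thus $f=\partial(\Nm_\chi(f'))\in R(C)$.
\end{proof}

For an integer $x\ge0$ let $s_p(x)$ be the number of ones among its binary digits in
the positions $0,\ldots,p-1$. By Lucas' theorem, $\binom xy$ is odd if and only if $x$
has a one in every position where $y$ does.

\begin{lem}\label{lem:digits}
If $0\le m\le i$ and $s_p(i)\le s_p(m)$ for all $p$, then $i$ can be reached from $m$ by
steps $x\mapsto x+y$ with $\binom xy$ odd.
\end{lem}
\begin{proof}
We use induction on $i$ and, for a fixed $i$, descending induction on $m$. We may
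assume that $m<i$. If $m$ and $i$ have the same last digit, delete it and use
induction. The resulting steps remain allowed when the digit is restored.

Otherwise $m$ is odd and $i$ is even, since $s_1(i)\le s_1(m)$. Suppose that $m$ ends in
exactly $s$ ones. Then $\binom my$ is odd for all $y\le2^s-1$, and we are done if
$i-m\le2^s-1$. If not, step to $m'=m+2^s-1<i$. For $1\le p\le s$ we have
$s_p(m')=p-1\ge s_p(i)$, because $i$ is even. For $p>s$ we have $s_p(m')=s_p(m)$. So
the induction applies to $m'$.
\end{proof}

\section{Forms with prescribed $J$-invariant}

\begin{thm}\label{thm:form}
Let $J\subset\{1,\ldots,n\}$ be admissible, let $J'$ be its complement, and let $2^r>n$.
Let $F$ be a perfect PAC field containing $k$, and let $b_i\in F^\times$, $i\in J'$, be
independent modulo squares. For an integer $\eta=\sum\eta_p2^p$ with binary digits
$\eta_p$ put
$$
u^\eta=\prod_pu_p^{\eta_p},\qquad
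d_\eta=\prod_{i\in J',\ \binom i\eta\text{ odd}}b_i.
$$
Then the form
$$
q=\bigoplus_{\eta=0}^nu^\eta\langle1,-d_\eta\rangle
$$
over $F(u_0,\ldots,u_{r-1})$ has dimension $2n+2$ and trivial discriminant, and $J(q)=J$.
\end{thm}
\begin{proof}
Identify $M=\ff_2^r$ with $\{0,\ldots,2^r-1\}$ by binary expansion. For $i\in J'$ put
$$
c_i=\prod_{p\colon i_p=1}\bigl([0]+[2^p]\bigr)=\sum_{\binom i\eta\text{ odd}}[\eta].
$$
The support of $c_i$ has an even number of elements, and the largest is $i$. So the
$c_i$ form a basis of a code $C_J$. The class $\delta=\sum c_i\otimes(b_i)$ in
$H^1(F,C_J)$ has coordinates $(d_\eta)$. The planes of $V_\delta$ of weight $\eta>n$ are
hyperbolic. Let $V$ be the sum of the other planes. Then $V$ has trivial discriminant
and $q=q_V$.

Let $m\in J$. Write $m=2^{p_1}+\ldots+2^{p_a}$ with $p_1<\ldots<p_a$, and put
$p_{a+1}=r$. Apply Lemma~\ref{lem:flag} with $j=1$ to
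$$
W_\nu=\{0,\ldots,2^{p_\nu}-1\},\qquad
\Sigma_\nu=W_\nu+\sum_{\nu<\mu\le a}2^{p_\mu}.
$$
The cosets $\Sigma_\nu$ partition $\{0,\ldots,m-1\}$. So we get a code $C$ and a
polynomial $f=t^m+\ldots$ in $R(C)$.

We claim that $C_J\subset C$. Let $i\in J'$. If $i<m$, then $c_i$ is supported on the
union of the $\Sigma_\nu$. Let $i>m$. Since $J$ is admissible, Lemma~\ref{lem:digits}
gives $p\le r$ with $s_p(i)>s_p(m)$. Put $\nu=s_p(m)+1$. Then $p\le p_\nu$, so at least
$\nu$ of the factors of $c_i$ lie in $\ida(W_\nu)$. Hence $c_i\in\ida(W_\nu)^\nu$, and the
claim follows.

Therefore $f\in R(C_J)$. By Lemmas~\ref{lem:pull} and~\ref{lem:monic} we have
$m\in J(q)$. This shows that $J\subset J(q)$.

Since the $b_i$ are independent, $\delta$ maps the absolute Galois group of $F$ onto
$C_J$. The group $C_J$ acts freely on the $A$-stable Lagrangians of $\overline V$, so
their Galois orbits have $2^{\,n-|J|}$ elements. Lemma~\ref{lem:bound} gives
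$|J(q)|\le|J|$, and hence $J(q)=J$.
\end{proof}

\begin{thm}\label{thm:main}
Let $k_0$ be any field of characteristic different from $2$, let $n\ge1$, and let
$J\subset\{1,\ldots,n\}$. Then each of the following statements implies the other two.
\begin{enumerate}
\item $J$ is admissible.
\item $J$ is the $J$-invariant of a form of dimension $2n+2$ with trivial discriminant
over an extension of $k_0$.
\item $J$ is the $J$-invariant of a form of dimension $2n+1$ over an extension of $k_0$.
\end{enumerate}
\end{thm}
\begin{proof}
1$\Rightarrow$2. Let $k$ be an algebraic closure of $k_0$, and let the $b_i$ be
variables. Apply Theorem~\ref{thm:form} to a perfect PAC field in which
$k(b_i\mid i\in J')$ is separably closed.

2$\Rightarrow$3. Take a subform of codimension one, see \ref{ntt:J}.

3$\Rightarrow$1. This is \cite[Proposition~5.12]{Vi05}.
\end{proof}

\begin{rem}
For an even-dimensional form with non-trivial discriminant, the positive part of
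Vishik's invariant is the $J$-invariant over the discriminant extension. All admissible
sets occur in this case too. Take one more independent element $b_0$ and replace $d_0$
by $b_0d_0$. The new form has discriminant $b_0$, and Theorem~\ref{thm:form} applies over
the PAC field $F(\sqrt{b_0})$.
\end{rem}

The PAC field can be replaced by the function field of a curve.

\begin{cor}
Every admissible $J\subset\{1,\ldots,n\}$ is the $J$-invariant of a form of dimension
$2n+1$ over a finitely generated extension of $k$ of transcendence degree
$\lfloor\log_2n\rfloor+2$. If $n\notin J$, no smaller transcendence degree is possible.
\end{cor}
\begin{proof}
Let $r=\lfloor\log_2n\rfloor+1$. Apply Lemma~\ref{lem:curve} with $l=n+1$ to the code
$C_J$ and the polynomials found in the proof of Theorem~\ref{thm:form}, one for each
$m\in J$. Take $F=k(D)$ and let $\delta$ be the generic fibre of $\xi$. The polynomials
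are represented on $X_l(V_\delta)$, hence by restriction on $X_l(V)$, and the Galois group
still maps onto $C_J$. So Lemmas~\ref{lem:monic} and~\ref{lem:bound} give $J(q_V)=J$ over
$k(D)(u_0,\ldots,u_{r-1})$. Now pass to a subform of codimension one.

The class $z_n$ is the image of a point of the quadric, so a form with $n\notin J$ is
anisotropic. As $2n+1>2^r$, the Tsen--Lang theorem shows that the transcendence degree is
at least $r+1$.
\end{proof}

\begin{cor}
The Poincar\'e polynomials of the indecomposable summands of the Chow motives modulo $2$
of maximal orthogonal Grassmannians of $(2n+1)$-dimensional forms over extensions of $k$
are, up to shift, exactly the products
$$
\prod_{i\in\{1,\ldots,n\}\setminus J}(1+t^i)
$$
with $J$ admissible.
\end{cor}
\begin{proof}
By \cite[Example~4.8 and Theorem~5.13]{PSZ08} the summands for a form $q$ are shifts of
one motive, whose Poincar\'e polynomial is the above product for $J=J(q)$. Apply
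Theorem~\ref{thm:main}.
\end{proof}

\end{document}
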